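# A short proof of the limit theorems for the GREM with external field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bovier and Klimovsky determined the limit laws of the partition function and of the extremal process of the generalized random energy model in a uniform field. We give a short, self-contained proof for every number of levels, every field and every temperature, including critical temperatures and equal slopes. The proof rests on one inequality: after an exponential change of variables, the nonlinear recursion for the Laplace functional is that of a random walk killed above zero, up to an error of order $e^{-\lambda|y|}$. All constants come out explicitly, and we correct three normalisations in the original statement.

## 1. Introduction

**Known results.** The generalized random energy model (GREM) is due to Derrida [6], and its limiting Poisson cascades to Ruelle [13]. Without field, the fluctuations of the partition function were found by Bovier, Kurkova and Löwe [5] for one level and by Bovier and Kurkova [4] for finitely many levels. See [11] for an exposition and [9] for complex temperatures.

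With a uniform field, the result is the main theorem of Bovier and Klimovsky [3, Theorem 1.3]. Their Theorems 1.1, 1.2 and 1.4 give the extremal process, the ground state and the free energy. Later work with a field treats one level [1], the free energy [2, 12], or the binary branching random walk [15]. I know of no other proof of the multi-level fluctuation theorem with field.

The proof in [3] has four parts:

1. Stirling's formula and Laplace's method for one level.
2. An induction with magnetisation-dependent truncations for one block of levels.
3. A truncated second moment computation at high temperature.
4. An appeal to [4, Theorems 1.2, 1.5, 1.7 and Lemma 3.1] and their proofs, to join the blocks, pass from the extremes to the partition function, and handle critical temperatures.

**What is new.** Lemma 1 below treats high, critical and low temperature together. Its proof uses no truncation of the Hamiltonian, no second moment and no counting by magnetisation. It also allows test functions without compact support. As a result, the blocks are joined by dominated convergence, and the partition function and the extremal process are two instances of one formula. No earlier result on the REM, the GREM or cascades is assumed, so the case $h=0$ also reproves the corresponding limit laws of [4].

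**Borrowed ideas.** The tree recursion is that of Derrida and Spohn [8]; see [7] for a GREM version. The change of measure is the usual many-to-one formula [14]. Arguin and Kistler [1] replaced Stirling's formula by tilting and the central limit theorem for one level, and Zindy [15] treats the field as part of the branching displacements. The role of Gaussian barrier probabilities at equal slopes is known from [4, 11]. Manai and Warzel [12] observed, for the free energy, that the field does not change the coarse-graining.

**Standard facts used.** Besides the central limit theorem and the continuity theorem for Laplace transforms, we use the following; see [10] for the first two.

- A Poisson process $(p_i)$ with intensity $\nu$ satisfies $\mathbb E\prod_i(1-f(p_i))=\exp(-\int f\,d\nu)$ for measurable $0\le f\le1$.
- Point processes on $\mathbb R$ converge in law, in the vague topology, to a locally finite point process if their Laplace functionals converge to its Laplace functional on all continuous, compactly supported $\varphi\ge0$.
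- A $c$-Lipschitz function $V$ of a standard Gaussian vector satisfies $\mathbb P(|V-\mathbb EV|>\varepsilon)\le2e^{-\varepsilon^2/(2c^2)}$.

## 2. The theorem

### The model

Fix $h\ge0$, $0=x_0<\dots<x_n=1$ and $0=q_0<\dots<q_n=1$. Put $a_k=\sqrt{q_k-q_{k-1}}$ and $N_k=(x_k-x_{k-1})N$. As in [3], $N\to\infty$ through values for which all $N_k$ are integers.

Write $\sigma\in\{\pm1\}^N$ as $(\sigma^1,\dots,\sigma^n)$ with $\sigma^k\in\{\pm1\}^{N_k}$, and let $\mu(\tau)$ be the sum of the coordinates of $\tau$. With independent standard Gaussians $X_{\sigma^1\dots\sigma^k}$, set

$$H_N(\sigma)=\sum_{k=1}^n\Big(a_k\sqrt N\,X_{\sigma^1\dots\sigma^k}+h\mu(\sigma^k)\Big),\qquad Z_N(\beta)=\sum_\sigma e^{\beta H_N(\sigma)}.\tag{1}$$

A *segment* is a set of consecutive levels $D=(i,j]$. Put $x_D=x_j-x_i$ and $q_D=q_j-q_i$, and call $\theta_D=q_D/x_D$ its *slope*. Let $H^D$ and $Z^D$ be defined by (1) on the tree of configurations $(\sigma^{i+1},\dots,\sigma^j)$, using only the levels in $D$. Then

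$$\mathbb EZ^D(\lambda)=e^{N\phi_D(\lambda)},\qquad \phi_D(\lambda)=\tfrac12q_D\lambda^2+x_D\log(2\cosh\lambda h).\tag{2}$$

For empty $D$ we set $Z^D=1$ and $\phi_D=0$.

The function $s(\lambda)=\log(2\cosh\lambda h)-\lambda h\tanh\lambda h$ is positive and nonincreasing on $[0,\infty)$. Hence $2s(\lambda)/\lambda^2$ decreases strictly from $\infty$ to $0$. Let $b(\theta)$ be its inverse function, which is also strictly decreasing. Then

$$\lambda\phi_D'(\lambda)-\phi_D(\lambda)=x_D\big(\tfrac12\theta_D\lambda^2-s(\lambda)\big)\quad\text{has the sign of }\lambda-b(\theta_D).\tag{3}$$

### Blocks and constants

Let $J_0=0$, and let $J_l$ be the largest $j>J_{l-1}$ maximising $\theta_{(J_{l-1},j]}$. Stop when $J_m=n$. The *blocks* $D_l=(J_{l-1},J_l]$ have strictly decreasing slopes. Write $\phi_l=\phi_{D_l}$ and $b_l=b(\theta_{D_l})$, so that $b_1<\dots<b_m$.

Call $k\in D_l$ a *contact* of $D_l$ if $\theta_{(J_{l-1},k]}=\theta_{D_l}$. The endpoint $J_l$ is always a contact. At a contact,

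$$\phi_{(J_{l-1},k]}=t_k\phi_l,\qquad\text{where } t_k=x_{(J_{l-1},k]}/x_{D_l}.\tag{4}$$

With $B$ a standard Brownian motion, define

$$K_l=\mathbb P\big(B(t_k)\le0\text{ for all contacts }k\text{ of }D_l\big)\in(0,\tfrac12],$$

$$\kappa_l=\mathbb P\big(B(t_k)\le0\text{ for all contacts }k<J_l\text{ of }D_l\ \big|\ B(1)=0\big)\in(0,1].$$

If $J_l$ is the only contact, then $K_l=\frac12$ and $\kappa_l=1$. The centring of block $l$, which depends on $N$, is

$$c_l=\frac{N\phi_l(b_l)-\log\omega_l}{b_l},\qquad\text{where }\omega_l=\frac{b_l\sqrt{2\pi N\phi_l''(b_l)}}{\kappa_l}.\tag{5}$$

Finally, for each finite word $\alpha$ over $\mathbb N$, including the empty word, let $(e_{\alpha i})_{i\in\mathbb N}$ be an independent Poisson process with intensity $e^{-y}dy$. The *cascade energies* are

$$\eta_\alpha=\sum_{l=1}^L e_{\alpha_1\dots\alpha_l}/b_l,\qquad\alpha\in\mathbb N^L,\quad 0\le L\le m.$$

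For $L=0$ there is a single energy, equal to $0$.

**Theorem.** *Let $\beta>0$, $L=\#\{l:b_l<\beta\}$ and $U=(J_L,n]$. Put $K=K_{L+1}$ if $L<m$ and $\beta=b_{L+1}$, and $K=1$ otherwise.*

**(a)** *The following convergence in law holds, and the limit is almost surely positive and finite:*

$$e^{-\beta(c_1+\dots+c_L)-N\phi_U(\beta)}Z_N(\beta)\ \Rightarrow\ K\sum_{\alpha\in\mathbb N^L}e^{\beta\eta_\alpha}.$$

**(b)** *With $c=c_1+\dots+c_m$,*

$$\sum_\sigma\delta_{H_N(\sigma)-c}\ \Rightarrow\ \sum_{\alpha\in\mathbb N^m}\delta_{\eta_\alpha}$$

*in the vague topology, and $\max_\sigma H_N(\sigma)-c$ converges to a Gumbel law.*

**(c)** *Almost surely and in $L^1$,*

$$\frac1N\log Z_N(\beta)\to\beta\sum_{l=1}^L\frac{\phi_l(b_l)}{b_l}+\phi_U(\beta),\qquad \frac1N\max_\sigma H_N(\sigma)\to\sum_{l=1}^m\frac{\phi_l(b_l)}{b_l}.$$

Section 6 checks that these are Theorems 1.1–1.4 of [3], with corrected normalisations.

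## 3. Reduction to a killed random walk

For a Borel function $F:\mathbb R\to[0,1]$ put

$$T_DF(y)=1-\mathbb E\prod_\sigma\big(1-F(y+H^D(\sigma))\big).$$

These nonlinear operators commute with translations. The subtrees below level $j$ are independent and identically distributed, so

$$T_{(i,k]}=T_{(i,j]}\circ T_{(j,k]}\qquad(i<j<k).\tag{6}$$

Fix $\lambda>0$ and a nonempty segment $D$, and renumber its levels $1,\dots,r$. With $G$ a standard Gaussian and $\tau\in\{\pm1\}^{N_k}$, put

$$Y_k(\tau)=a_k\sqrt N\,G+h\mu(\tau)-\frac{N\phi_{\{k\}}(\lambda)}{\lambda},\qquad \pi_k(\tau)=\frac{e^{\lambda h\mu(\tau)}}{(2\cosh\lambda h)^{N_k}}.$$

Under the probability measure $\pi_k$ the spins are i.i.d. with mean $\tanh\lambda h$. Completing the square gives, for Borel $f\ge0$,

$$\mathbb E\big[e^{\lambda Y_k(\tau)}f(Y_k(\tau))\big]=\pi_k(\tau)\,\mathbb Ef\big(Y_k(\tau)+\lambda a_k^2N\big).\tag{7}$$

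Let $\xi_1,\dots,\xi_r$ be independent, where $\xi_k$ has the law of $Y_k(\tau)+\lambda a_k^2N$ with $\tau\sim\pi_k$ independent of $G$. Put

$$S_k=\xi_1+\dots+\xi_k,\qquad\Omega_k=\{S_j\le0\text{ for all }1\le j<k\}.$$

Each $S_k$, $k\ge1$, has an independent Gaussian summand of variance $a_1^2N$. Its density is therefore at most $(2\pi a_1^2N)^{-1/2}$, and

$$\mathbb Ee^{-\lambda|S_k|}=O(N^{-1/2}).\tag{8}$$

**Lemma 1.** *Let $F:\mathbb R\to[0,1]$ be Borel and $u(y)=e^{-\lambda y}F(y)$. Suppose that $\mathbb Eu(y+a_r\sqrt N\,G)\le A$ for all $y$. Then $\Delta=T_DF(-N\phi_D(\lambda)/\lambda)$ satisfies*

$$\Delta\le A,\qquad 1-\Delta=\exp\big(-\mathbb E[u(S_r);\Omega_r]\big)+O(N^{-1/2}).$$

*The implied constant depends only on $A$, $\lambda$ and the model parameters. In particular, $F$ may depend on $N$.*

*Proof.* Put $g_r=F$ and

$$g_{k-1}(y)=1-\prod_\tau(1-p_\tau),\qquad p_\tau=\mathbb Eg_k(y+Y_k(\tau)).$$

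By (6) and the additivity of $\phi_D$ in $D$, we have $\Delta=g_0(0)$. Let $u_k(y)=e^{-\lambda y}g_k(y)$ and $w_k(y)=\mathbb Eu_k(y+\xi_k)$. By (7),

$$p_\tau=e^{\lambda y}\pi_k(\tau)\,\mathbb Eu_k\big(y+Y_k(\tau)+\lambda a_k^2N\big),\qquad\sum_\tau p_\tau=e^{\lambda y}w_k(y).\tag{9}$$

Any numbers $p_\tau\in[0,1]$ with sum $p$ satisfy

$$p-p^2\le1-e^{-p}\le1-\prod_\tau(1-p_\tau)\le\min(p,1).$$

Therefore

$$w_k(y)-e^{\lambda y}w_k(y)^2\le u_{k-1}(y)\le\min\big(w_k(y),e^{-\lambda y}\big).\tag{10}$$

The hypothesis gives $w_r\le A$. By downward induction, $u_{k-1}\le w_k\le A$ for all $k$. In particular $\Delta=u_0(0)\le A$. Reading (10) separately for $y\le0$ and $y>0$ now gives the key inequality

$$\boxed{\ \big|u_{k-1}(y)-\mathbf 1_{\{y\le0\}}\,\mathbb Eu_k(y+\xi_k)\big|\le(1+A^2)\,e^{-\lambda|y|}.\ }\tag{11}$$

Let $Q_k=\mathbb E[u_k(S_k);\Omega_k]$. By the Markov property, (11) and (8), for $2\le k\le r$,

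$$|Q_{k-1}-Q_k|\le(1+A^2)\,\mathbb Ee^{-\lambda|S_{k-1}|}=O(N^{-1/2}).$$

Hence $Q_1=Q_r+O(N^{-1/2})$.

Finally, take $k=1$ and $y=0$ in (9). Then $\sum_\tau p_\tau=Q_1$. Also $p_\tau\le A\pi_1(\tau)$, by the hypothesis if $r=1$ and because $u_1\le A$ if $r>1$. Since $|1-p_\tau-e^{-p_\tau}|\le p_\tau^2$,

$$|1-\Delta-e^{-Q_1}|\le\sum_\tau p_\tau^2\le A^2\max_\tau\pi_1(\tau)=A^2(1+e^{-2\lambda h})^{-N_1}.$$

This is exponentially small, which proves the lemma. ∎

### The walk for large $N$

Directly from the definition,

$$\mathbb ES_k=\frac N\lambda\big(\lambda\phi_{(0,k]}'(\lambda)-\phi_{(0,k]}(\lambda)\big),\qquad\operatorname{Var}S_k=N\phi_{(0,k]}''(\lambda).$$

Suppose that $D$ begins with the whole block $D_l$ and that $\lambda\le b_l$. Every initial segment of $D$ has slope at most $\theta_{D_l}$, with equality exactly at the contacts of $D_l$. This has two consequences.

**(W1)** If $\lambda<b_l$, or if $k$ is not a contact of $D_l$, then $\mathbb P(S_k\le0)\to1$. Indeed, $\mathbb ES_k/N$ is a negative constant by (3), and Chebyshev's inequality applies.

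**(W2)** If $\lambda=b_l$, then $S_k/\sqrt{N\phi_l''(b_l)}\Rightarrow B(t_k)$ jointly over the contacts $k$ of $D_l$. Indeed, by (3) and (4) these variables have mean $0$ and variance $t_k$. Their increments are independent, and each is a Gaussian plus a multiple of a sum of i.i.d. signs, so the central limit theorem applies.

## 4. Two applications of the lemma

### The unfrozen levels

**Lemma 2.** *In the notation of the theorem, $W_N=e^{-N\phi_U(\beta)}Z^U(\beta)$ satisfies $\mathbb Ee^{-tW_N}\to e^{-tK}$ for every $t>0$.*

*Proof.* If $U$ is empty, then $W_N=K=1$. Otherwise apply Lemma 1 with $D=U$, $\lambda=\beta$ and $F(y)=1-\exp(-te^{\beta y})$. Here

$$t-t^2e^{\beta y}\le u(y)\le\min(t,e^{-\beta y}).$$

So we may take $A=t$, and $|u(y)-t\mathbf 1_{\{y\le0\}}|\le(1+t^2)e^{-\beta|y|}$. Lemma 1 and (8) give

$$\mathbb Ee^{-tW_N}=\exp\big(-t\,\mathbb P(S_1\le0,\dots,S_r\le0)\big)+O(N^{-1/2}).$$

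The segment $U$ begins with $D_{L+1}$, and $\beta\le b_{L+1}$. By (W1) and (W2), the probability tends to $K$. ∎

### One frozen block

For Borel functions $F_N,F:\mathbb R\to[0,1]$, write $F_N\xrightarrow{\gamma}F$ if $F_N\to F$ pointwise and $F_N(y)\le Ce^{\gamma y}$ with $C$ independent of $N$ and $y$. Define

$$R_lF(z)=1-\exp\Big(-e^{b_lz}\int_{\mathbb R}F(y)\,b_le^{-b_ly}\,dy\Big).$$

**Lemma 3.** *If $F_N\xrightarrow{\gamma}F$ for some $\gamma>b_l$, then $T_{D_l}F_N(\,\cdot-c_l)\xrightarrow{b_l}R_lF$.*

*Proof.* Drop the index $l$ and put $d=b^{-1}\log\omega=O(\log N)$. The functions $v_N(y)=e^{-by}F_N(y)$ are dominated by the integrable function $\min(e^{-by},Ce^{(\gamma-b)y})$.

Fix $z$, and apply Lemma 1 with $\lambda=b$ to the function $F_N(\cdot+z+d)$. By (5),

$$\Delta=T_DF_N(z-c_l),\qquad u(y)=\omega e^{bz}v_N(y+z+d).$$

Since $\omega$ is a constant multiple of $\sqrt N$,

$$\mathbb Eu(y+a_r\sqrt N\,G)\le(2\pi a_r^2N)^{-1/2}\int u\le C'e^{bz},$$

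with $C'$ independent of $N$, $y$ and $z$. Thus $\Delta\le C'e^{bz}$, which is the required bound.

For the pointwise limit, let $f_N$ be the density of the measure $\mathbb P(S_r\in\cdot\,;\Omega_r)$. The exponent in Lemma 1 is

$$\mathbb E[u(S_r);\Omega_r]=e^{bz}\int v_N(y)\,\omega f_N(y-z-d)\,dy.$$

By dominated convergence and (5), it suffices to show that $\sqrt Nf_N$ is uniformly bounded and that

$$\sqrt Nf_N(y_N)\to\frac{\kappa}{\sqrt{2\pi\phi''(b)}}\qquad\text{whenever }y_N=o(\sqrt N).\tag{12}$$

Split off the last Gaussian: $S_r=S'+a_r\sqrt N\,G$, with $G$ independent of $(S_1,\dots,S_{r-1},S')$ and $\mathbb ES'=\mathbb ES_r=0$. If $\psi$ is the density of $a_rG$, then

$$\sqrt Nf_N(y)=\mathbb E\Big[\psi\Big(\frac{y-S'}{\sqrt N}\Big);\Omega_r\Big]\le\psi(0).$$

By (W1), the constraints in $\Omega_r$ at non-contacts can be dropped at a cost $o(1)$. By the central limit theorem, $S'/\sqrt N$ and the variables $S_k/\sqrt N$ at contacts $k<r$ converge jointly to Gaussian variables $\zeta'$ and $\zeta_k$. Each $\zeta_k$ has positive variance, and $\psi$ is bounded and uniformly continuous. Hence

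$$\sqrt Nf_N(y_N)\to\mathbb E\big[\psi(-\zeta');\ \zeta_k\le0\text{ for all contacts }k<r\big].$$

The right side is the value at $0$ of the continuous density of $\zeta_r=\zeta'+a_rG$ on the indicated event. By (W2), the variables $\zeta_k$ at all contacts, including $r$, have the joint law of $\sqrt{\phi''(b)}\,B(t_k)$. Conditioning on $B(1)$ shows that this value is $\kappa/\sqrt{2\pi\phi''(b)}$, which proves (12). ∎

## 5. Proof of the theorem

Let $1\le j\le m$, and suppose that $F_N\xrightarrow{\gamma}F$ with $\gamma>b_j$. Since $b_j>\dots>b_1$, the conclusion of Lemma 3 for one block is its hypothesis for the preceding block. Apply it to $D_j,\dots,D_1$ in turn, and use (6):

$$\mathbb E\prod_\sigma\Big(1-F_N\big(H^{(0,J_j]}(\sigma)-c_1-\dots-c_j\big)\Big)\ \to\ 1-R_1\cdots R_jF(0)=\mathbb E\prod_{\alpha\in\mathbb N^j}\big(1-F(\eta_\alpha)\big).\tag{13}$$

The equality is the Poisson formula applied one generation at a time, since the points $(e_{\alpha i}/b_l)_i$ have intensity $b_le^{-b_ly}dy$.

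We also record one integral. For $a>0$ and $\gamma>b_l$, the substitution $w=ae^{\gamma y}$ and an integration by parts give

$$\int\big(1-e^{-ae^{\gamma y}}\big)\,b_le^{-b_ly}\,dy=\Gamma(1-b_l/\gamma)\,a^{b_l/\gamma}.\tag{14}$$

Put $C_j=\prod_{l<j}\Gamma(1-b_l/b_{l+1})^{b_1/b_l}$.

**(a)** For $L=0$ this is Lemma 2. For $L\ge1$, the normalised partition function is

$$\sum_\sigma\exp\Big(\beta\big(H^{(0,J_L]}(\sigma)-c_1-\dots-c_L\big)\Big)\,W_N^\sigma,$$

where the $W_N^\sigma$ are independent copies of $W_N$, independent of $H^{(0,J_L]}$. Its Laplace transform at $t>0$ is therefore the left side of (13) with $j=L$ and

$$F_N(y)=1-\mathbb E\exp(-te^{\beta y}W_N).$$

Since $\mathbb EW_N=1$, we have $F_N(y)\le te^{\beta y}$. By Lemma 2, $F_N\xrightarrow{\beta}F$ with $F(y)=1-\exp(-tKe^{\beta y})$. As $\beta>b_L$, formula (13) applies. By repeated use of (14), the limit is

$$\mathbb E\exp\Big(-tK\sum_{\alpha\in\mathbb N^L}e^{\beta\eta_\alpha}\Big)=\exp\Big(-C_L\,\Gamma(1-b_L/\beta)^{b_1/b_L}\,(tK)^{b_1/\beta}\Big).$$

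This tends to $1$ as $t\downarrow0$, so the positive sum over $\alpha$ is almost surely finite. The continuity theorem gives (a). The formula also shows that the limit is a positive stable law of index $b_1/\beta$.

**(b)** The limit process is locally finite, because $\sum_{\alpha\in\mathbb N^m}e^{\beta\eta_\alpha}<\infty$ for $\beta>b_m$. For continuous, compactly supported $\varphi\ge0$, take $j=m$ and $F_N=F=1-e^{-\varphi}$ in (13). This gives convergence of the Laplace functionals. Taking instead $F_N=F=\mathbf 1_{(y,\infty)}$ and using (14) gives

$$\mathbb P\big(\max_\sigma H_N(\sigma)-c\le y\big)\to\exp(-C_me^{-b_1y}).$$

**(c)** By (a), (b) and (5), both limits hold in probability. Each $H_N(\sigma)$ is a $\sqrt N$-Lipschitz function of the Gaussian vector $X$. Hence $N^{-1}\max_\sigma H_N(\sigma)$ and $(\beta N)^{-1}\log Z_N(\beta)$ are $N^{-1/2}$-Lipschitz. If $V_N$ is either of them, then

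$$\mathbb P(|V_N-\mathbb EV_N|>\varepsilon)\le2e^{-N\varepsilon^2/2}.$$

Thus $V_N-\mathbb EV_N\to0$ in $L^1$ and, by Borel–Cantelli, almost surely. Convergence in probability then forces $\mathbb EV_N$ to converge to the same limit as $V_N$. ∎

## 6. Comparison with the statements in [3]

This section only translates notation and is not used in the proof. It refers to the arXiv version of [3].

In [3], $I(t)=\frac12[(1-t)\log(1-t)+(1+t)\log(1+t)]$ and $\rho(t)=\sqrt{2(\log2-I(t))}$. The strictly concave function $\rho(t)+ht$ has maximum $M(h)$, attained at $t_*(h)$.

Given a slope $\theta$, put $b=b(\theta)$, $h'=h/\sqrt\theta$ and $t=\tanh bh$. Then $s(b)=\log2-I(t)$, so

$$\rho(t)=b\sqrt\theta,\qquad I'(t)=bh=h'\rho(t).$$

The second identity is the stationarity equation of $\rho(t)+h't$, so $t=t_*(h')$. The "modified slope" $\theta\rho(t_*(h'))^{-2}$ of [3] therefore equals $b(\theta)^{-2}$, a strictly increasing function of $\theta$.

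Consequently, the coarse-graining rule of [3], with block $l$ read as starting at level $J_{l-1}+1$, selects the least $J$ such that $\theta_{(J_{l-1},J]}>\theta_{(J,k]}$ for all $k>J$. The slope $\theta_{(J_{l-1},k]}$ is a weighted mean of these two slopes, so this $J$ is our $J_l$. In particular, the blocks do not depend on $h$.

In the notation of [3] we thus have $\bar x_l=x_{D_l}$, $\bar q_l=q_{D_l}$, $\bar\gamma_l=1/b_l$ and $l(\beta,h)=L$, and the cascade energies there are our $\eta_\alpha$. For $\theta=\theta_{D_l}$, direct substitution gives

$$\frac{\phi_l(b_l)}{b_l}=\phi_l'(b_l)=\sqrt{\bar q_l\bar x_l}\,M(h'),\qquad b_l^2\phi_l''(b_l)=\bar x_l\,\rho(t)^2(1-t^2)\big(I''(t)+h'^2\big).$$

It follows that

$$c_l=\sqrt{N\bar q_l}\;B_{\bar x_lN}(h')+b_l^{-1}\log\kappa_l,$$

where, with $A_N(h)=(\rho(t_*)\sqrt N)^{-1}$,

$$B_N(h)=M(h)\sqrt N+\frac{A_N(h)}2\log\frac{A_N(h)^2}{2\pi(1-t_*^2)\,(I''(t_*)+h^2)}.$$

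Our theorem is therefore Theorems 1.1–1.4 of [3], with the same hypotheses and the same limiting cascades, after three corrections.

1. **The centring.** In $B_N(h)$, the printed factor $I''(t_*)+h$ must be $(I''(t_*)+h^2)^{-1}$. The two agree at $h=0$. The corrected constant matches the one-level computation in [1].

2. **The unfrozen levels.** They contribute exactly their mean, $e^{N\phi_U(\beta)}$. So the printed term $\log2+\log\cosh(\beta h(1-x_{J_L}))$ in Theorems 1.3 and 1.4 must be $(1-x_{J_L})\log(2\cosh\beta h)$, and there is no factor $\cosh^{2/3}$. For $n=1$ and large $\beta$, the printed Theorem 1.4 differs by $\log2$ from [3, Theorem 3.2].

3. **Equal slopes.** A block with an interior contact needs the shift $b_l^{-1}\log\kappa_l$. Such a constant appears in [3, Proposition 4.1(2)] but is omitted from Theorems 1.2 and 1.3. For example, $n=2$ and $q_1=x_1$ give $\kappa_1=\frac12$.

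These corrections are forced. The limit in (a) is positive and finite, so any deterministic normalisation that gives the same limit law is asymptotically equivalent to ours.

## References

[1] L.-P. Arguin and N. Kistler, *Microcanonical analysis of the random energy model in a random magnetic field*, arXiv:1402.2223.

[2] L.-P. Arguin and R. Persechino, *The free energy of the GREM with random magnetic field*, in: Statistical Mechanics of Classical and Disordered Systems, Springer, 2019.

[3] A. Bovier and A. Klimovsky, *Fluctuations of the partition function in the GREM with external field*, arXiv:0805.1478; journal version in J. Math. Phys. 49 (2008), 125202.

[4] A. Bovier and I. Kurkova, *Derrida's generalised random energy models 1: models with finitely many hierarchies*, Ann. Inst. H. Poincaré Probab. Statist. 40 (2004), 439–480.

[5] A. Bovier, I. Kurkova and M. Löwe, *Fluctuations of the free energy in the REM and the p-spin SK models*, Ann. Probab. 30 (2002), 605–651.

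[6] B. Derrida, *A generalization of the random energy model which includes correlations between energies*, J. Physique Lett. 46 (1985), 401–407.

[7] B. Derrida and P. Mottishaw, *Finite size corrections to the Parisi overlap function in the GREM*, arXiv:1710.04611.

[8] B. Derrida and H. Spohn, *Polymers on disordered trees, spin glasses, and traveling waves*, J. Stat. Phys. 51 (1988), 817–840.

[9] Z. Kabluchko and A. Klimovsky, *Generalized random energy model at complex temperatures*, arXiv:1402.2142.

[10] O. Kallenberg, *Random Measures, Theory and Applications*, Springer, 2017.

[11] N. Kistler, *Derrida's random energy models. From spin glasses to the extremes of correlated random fields*, arXiv:1412.0958.

[12] C. Manai and S. Warzel, *The de Almeida–Thouless line in hierarchical quantum spin glasses*, arXiv:2106.01180.

[13] D. Ruelle, *A mathematical reformulation of Derrida's REM and GREM*, Comm. Math. Phys. 108 (1987), 225–239.

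[14] Z. Shi, *Branching Random Walks*, Lecture Notes in Mathematics 2151, Springer, 2015.

[15] O. Zindy, *The branching random walk in a uniform magnetic field: magnetization concentration and overlap distributions*, arXiv:2608.18276.
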